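\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{propo}[thm]{Proposition}

\title{How simple is the cardboard laser?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lambertian reflections, undershoot, overshoot, Dynkin's formula}
\subjclass[2020]{60G50, 60F05}

\begin{document}

\begin{abstract}
Burdzy and Tadi\'c found the joint limit law of the angle and the position at which a light ray leaves a long strip with Lambertian walls. We give a short proof of their theorem that needs no renewal theory, Wiener--Hopf equation or regular variation. Dynkin's formula, applied to the function $(1+x)^{-\lambda}$, produces a first order differential equation from which the limit can be read off. The same formula, applied to $\min(x,a)$, gives their brightness singularity in three dimensions, with a corrected value of the limit.
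\end{abstract}

\maketitle

\section{Introduction}

We will revisit the question, asked by Burdzy and Tadi\'c in \cite{BT1}, of whether a long tube with matte walls turns scattered light into a parallel beam. They showed that in two dimensions it does. Their main theorem gives the joint limit law of the exit angle, on a logarithmic scale, and the exit position, as the source recedes from the opening. We will prove that theorem in full by an elementary argument.

The reflection points form a random walk whose variance diverges logarithmically. The effect of this on diffusion along a channel was studied by B\"orgers et al.\ \cite{BGT}. To describe the exit one has to understand the jump that takes the walk over a distant level. In \cite{BT1} the size of this jump is found by passing to ladder heights, deriving their tail with the help of Rogozin's theorems on relative stability \cite{Rog}, and applying Erickson's limit theorem for renewal processes with infinite mean \cite{Eri}. The Wiener--Hopf equation, in the form given by Asmussen \cite{Asm}, is then used to compare the undershoot with the overshoot. We know of no other proof. The sequel \cite{BT2} deals with dimensions three and higher.

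Our proof works with the walk itself. It rests on the following observation. The undershoot is distributed as the Green measure of the walk multiplied by the probability of leaving in one step. So in Dynkin's formula, an error that is small compared with this probability stays small after summation over the whole path, however long the path is. One Taylor expansion then determines the law of the undershoot. From probability theory beyond the Markov property we need only two textbook facts: symmetric walks oscillate, and convergence of Laplace transforms implies convergence in distribution.

The tools have many precedents. Expansions of power functions under a heavy-tailed transition operator are standard in the Lyapunov function method; see Menshikov et al.\ \cite{MPW} and Georgiou et al.\ \cite{GMPW}. Denisov and Wachtel \cite{DW1,DW2} have developed martingale substitutes for the Wiener--Hopf factorization, including a bound on the mean overshoot in terms of integrated tails. Recognizing a limit law through an approximate differential identity is the idea of Stein's method \cite{Ste}. Our treatment of the parity of the exit time is in the spirit of the zero-two law of Ornstein and Sucheston \cite{OS}, and conditioning on the undershoot to study the last jump appears in \cite[Sect.~2.1]{BT2}.

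We will also treat the brightness singularity in three dimensions. The order of magnitude found in \cite{BT1} is right, but the value of the limit stated there is not, and we will prove a corrected formula. Numbered references to \cite{BT1} are to the arXiv version.

Section \ref{sec:model} describes the model and the results. Section \ref{sec:walks} contains the one general lemma that we need. The main theorem is proved in Section \ref{sec:2d}. Section \ref{sec:3d}, which does not depend on Section \ref{sec:2d}, is about the three-dimensional tube.

\section{The model and main results}\label{sec:model}

Let $\Theta_1,\Theta_2,\dots$ be independent angles with the Lambertian density
\begin{equation}\label{eq:lambert}
\tfrac12\cos\theta,\qquad -\pi/2<\theta<\pi/2 .
\end{equation}
A ray is launched from the point $(-s,0)$ into the strip $(-\infty,0]\times[0,1]$ and bounces between the two walls. Its $n$-th flight makes the angle $\Theta_n$ with the inward normal, positive angles pointing towards the opening. The horizontal displacement in this flight is $X_n=\tan\Theta_n$. Put $S_0=0$, $S_n=X_1+\dots+X_n$, and
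\begin{equation}\label{eq:NUO}
N_s=\min\{n: S_n>s\},\qquad U_s=s-S_{N_s-1},\qquad O_s=S_{N_s}-s .
\end{equation}
The ray escapes during flight number $N_s$, and $U_s$ and $O_s$ are the undershoot and the overshoot. It crosses the opening at a point $(0,Y_s)$ and at an angle $\Lambda_s$ to the horizontal, positive if it is moving upwards. For $s>1$ we write
\[
L_s(x)=\sqrt{\frac{\log\max(x,1)}{\log s}} .
\]

The main result, Theorem \ref{thm:main}, is Theorem 4.10 of \cite{BT1}. For $t,v\in[0,1]$ and $j=0,1$,
\[
\lim_{s\to\infty}\P\Big(L_s(U_s)\le t,\ \frac{U_s}{U_s+O_s}\le v,\ N_s\equiv j \ (\mathrm{mod}\ 2)\Big)=\frac{tv^2}{2}.
\]
Corollary \ref{cor:exit} turns this into the joint limit law of $L_s(\cot|\Lambda_s|)$, the sign of $\Lambda_s$, and $Y_s$. In particular, $\Lambda_s\to0$ in probability and $Y_s$ is asymptotically uniform on $[0,1]$.

In a circular tube of radius one, consider the light that reaches the center of the opening at an angle to the axis whose sine lies between $r_1/s$ and $r_2/s$. Theorem \ref{thm:3d} shows that its amount, per unit area of the opening, is asymptotic to
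\[
\frac{2}{\pi^2 s}\int_{r_1}^{r_2}\min(r,1)\,dr .
\]

\section{Stopped random walks}\label{sec:walks}

In this section $X,X_1,X_2,\dots$ are any i.i.d.\ symmetric random variables without atoms such that
\[
q(x):=\P(X>x)>0\quad\text{for all }x .
\]
We use the notation \eqref{eq:NUO} for $s\ge0$. A nondegenerate symmetric random walk has $\sup_nS_n=\infty$ a.s.\ (\cite[Sect.~XII.2]{Fel}), so $N_s<\infty$ a.s.

Let $\xi_n=s-S_n$ be the distance to the opening. The Green measure of this walk, killed at time $N_s$, and its transition operator are
\[
G_s(B)=\sum_{i\ge0}\P(\xi_i\in B,\ i<N_s),\qquad Kf(x)=\E[f(x-X);\,X\le x],\quad x\ge0 .
\]
We write $G_s^n$ for the finite measure obtained by keeping only the terms with $i<n$.

\begin{lemma}\label{lem:dynkin}
{\rm(a)} The distribution of $U_s$ is $q(u)\,G_s(du)$, and for $0<v\le1$,
\begin{equation}\label{eq:ratio}
\P\Big(\frac{U_s}{U_s+O_s}\le v\ \Big|\ U_s\Big)=\frac{q(U_s/v)}{q(U_s)} .
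\end{equation}
{\rm(b)} For every bounded Borel function $f$ on $[0,\infty)$,
\begin{equation}\label{eq:tele}
\int (f-Kf)\,dG_s^n=f(s)-\E[f(\xi_n);\,n<N_s].
\end{equation}
If $(f-Kf)/q$ is bounded too, then
\begin{equation}\label{eq:dynkin}
\E\Big[\frac{f-Kf}{q}(U_s)\Big]=f(s).
\end{equation}
\end{lemma}

\begin{proof}
(a) We have $N_s=i+1$ exactly when $i<N_s$ and $X_{i+1}>\xi_i$. In that case $U_s=\xi_i$ and $U_s+O_s=X_{i+1}$. Since $X_{i+1}$ is independent of the first $i$ steps, summing over $i$ gives
\[
\P\big(U_s\in B,\ U_s+O_s\ge U_s/v\big)=\int_B q(u/v)\,G_s(du).
\]
The case $v=1$ is the first claim, and \eqref{eq:ratio} follows.

(b) We have $\E[Kf(\xi_i);\,i<N_s]=\E[f(\xi_{i+1});\,i+1<N_s]$, so the sum on the left of \eqref{eq:tele} telescopes. If $(f-Kf)/q$ is bounded, then $f-Kf$ is $G_s$-integrable by (a). Letting $n\to\infty$ gives $\int(f-Kf)\,dG_s=f(s)$, which is \eqref{eq:dynkin}, again by (a).
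\end{proof}

\section{Two-dimensional model}\label{sec:2d}

By \eqref{eq:lambert}, the step $X=\tan\Theta$ has density and tail
\[
p(x)=\frac{1}{2(1+x^2)^{3/2}},\qquad q(x)=\frac12\Big(1-\frac{x}{\sqrt{1+x^2}}\Big).
\]
Throughout this section the constants implied by $\cO(\cdot)$ are absolute. For $x\ge0$ and $b=1+x$, direct calculation gives
\begin{align}
1/q(x)&=2(1+x^2)+2x\sqrt{1+x^2}=4b^2+\cO(b),\label{eq:tail}\\
\E[X;\,X>x]&=\tfrac12(1+x^2)^{-1/2}\le 1/b,\label{eq:first}\\
\E[X^2;\,0<X\le x]&=\tfrac12\Big(\operatorname{arsinh}x-\frac{x}{\sqrt{1+x^2}}\Big)=\tfrac12\log b+\cO(1).\label{eq:second}
\end{align}

\begin{lemma}\label{lem:taylor}
Let $0<\lambda\le1/2$ and $f(x)=(1+x)^{-\lambda}$. For all $x\ge0$,
\[
\frac{f-Kf}{q}(x)=(1+x)^{-\lambda}\big(1-2\lambda\log(1+x)\big)+\cO(\lambda).
\]
\end{lemma}

\begin{proof}
Put $b=1+x$ and $W=X/b$, so that $f(x-X)=f(x)(1-W)^{-\lambda}$. By the symmetry of $X$,
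\begin{equation}\label{eq:split}
\begin{split}
\frac{f-Kf}{f}(x)=q(x)&+\E\big[1-(1+W)^{-\lambda};\,X>x\big]\\
&-\E\big[(1-W)^{-\lambda}+(1+W)^{-\lambda}-2;\,0<X\le x\big].
\end{split}
\end{equation}
Since $0\le 1-(1+w)^{-\lambda}\le\lambda w$ for $w\ge0$, the first expectation is $\cO(\lambda/b^2)$ by \eqref{eq:first}. For the second, write
\[
(1-w)^{-\lambda}+(1+w)^{-\lambda}-2=\lambda(1+\lambda)w^2+r_\lambda(w),\qquad 0<w<1 .
\]
The binomial coefficients $\lambda(\lambda+1)\cdots(\lambda+k-1)/k!$ are positive, and they are increasing in $\lambda$ even after division by $\lambda$. Hence $0\le r_\lambda\le2\lambda r_{1/2}$. The density of $W$ at $w>0$ is at most $1/(2b^2w^3)$, so
\[
0\le\E[r_\lambda(W);\,0<X\le x]\le\frac{\lambda}{b^2}\int_0^1\frac{r_{1/2}(w)}{w^3}\,dw .
\]
The integral is finite, because $r_{1/2}(w)=\cO\big(w^4(1-w)^{-1/2}\big)$. By \eqref{eq:second}, the right side of \eqref{eq:split} therefore equals
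\[
q(x)-\frac{\lambda(1+\lambda)\log b}{2b^2}+\cO(\lambda/b^2).
\]
Multiplying by $f(x)/q(x)$ and using \eqref{eq:tail}, we get
\[
\frac{f-Kf}{q}(x)=b^{-\lambda}\big(1-2\lambda(1+\lambda)\log b\big)+\cO(\lambda).
\]
Finally, $\lambda b^{-\lambda}\log b\le1$, so the term containing $\lambda^2$ is $\cO(\lambda)$.
\end{proof}

\begin{propo}\label{prop:log}
As $s\to\infty$, $L_s(U_s)$ converges in distribution to a uniform random variable $Z$ on $[0,1]$. In particular, $U_s\to\infty$ in probability.
\end{propo}

\begin{proof}
Fix $s$ and let $\psi(\lambda)=\E(1+U_s)^{-\lambda}$. For $\lambda>0$ we have $\psi'(\lambda)=-\E[(1+U_s)^{-\lambda}\log(1+U_s)]$. The function in Lemma \ref{lem:taylor} is bounded, so \eqref{eq:dynkin} applies and gives
\begin{equation}\label{eq:ode}
\psi(\lambda)+2\lambda\psi'(\lambda)=(1+s)^{-\lambda}+\cO(\lambda),\qquad 0<\lambda\le1/2 .
\end{equation}
Thus $\frac{d}{dz}\big[z\,\psi(\lambda z^2)\big]=(1+s)^{-\lambda z^2}+\cO(\lambda)$ for $0<z\le1$. Integrating over $z$,
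\begin{equation}\label{eq:laplace}
\E(1+U_s)^{-\lambda}=\int_0^1(1+s)^{-\lambda z^2}\,dz+\cO(\lambda).
\end{equation}
Now take $\lambda=\theta/\log s$ with $\theta>0$ fixed, and let $s\to\infty$. We obtain
\[
\E\exp\Big(-\theta\,\frac{\log(1+U_s)}{\log s}\Big)\longrightarrow\E\, e^{-\theta Z^2}.
\]
For nonnegative random variables, convergence of the Laplace transforms at every $\theta>0$ to that of a random variable implies convergence in distribution (\cite[Sect.~XIII.1]{Fel}). So $\log(1+U_s)/\log s$ converges in distribution to $Z^2$. It differs from $L_s(U_s)^2$ by at most $\log 2/\log s$, which proves the proposition.
\end{proof}

\subsection{Asymptotic independence of exit characteristics}

The parity of $N_s$ determines the wall from which the ray leaves. It is forgotten because a displacement made in one flight could also have been made in two.

\begin{lemma}\label{lem:parity}
For Borel sets $A\subset\R^2$ let $w_A(s)=\E[(-1)^{N_s};\,(U_s,O_s)\in A]$. Then $d(s):=\sup_A|w_A(s)|\to0$ as $s\to\infty$.
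\end{lemma}

\begin{proof}
Put $w_A(s)=0$ for $s<0$. The Markov property at time $k$ gives
\[
\big|w_A(s)-(-1)^k\,\E w_A(s-S_k)\big|\le2\,\P(N_s\le k).
\]
Add the cases $k=1$ and $k=2$. With error terms that are uniform in $A$, as $s\to\infty$,
\[
2|w_A(s)|\le\int |w_A(s-x)|\,|(p*p-p)(x)|\,dx+o(1)
\le\|p*p-p\|_1\sup_{u\ge s/2}d(u)+o(1),
\]
since the range $x>s/2$ contributes $o(1)$. So $D=\limsup_{s\to\infty}d(s)\le 1$ satisfies $2D\le\|p*p-p\|_1D$. The probability densities $p$ and $p*p$ are everywhere positive, hence $\|p*p-p\|_1<2$. It follows that $D=0$.
\end{proof}

\begin{thm}[{\cite[Thm.~4.10]{BT1}}]\label{thm:main}
For $t,v\in[0,1]$ and $j=0,1$,
\[
\lim_{s\to\infty}\P\Big(L_s(U_s)\le t,\ \frac{U_s}{U_s+O_s}\le v,\ N_s\equiv j \ (\mathrm{mod}\ 2)\Big)=\frac{tv^2}{2}.
\]
\end{thm}

\begin{proof}
We may assume $v>0$, since $U_s>0$ a.s. By Lemma \ref{lem:parity} and \eqref{eq:ratio}, the probability equals
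\[
\frac12\,\E\Big[\frac{q(U_s/v)}{q(U_s)};\ L_s(U_s)\le t\Big]+o(1).
\]
The ratio $q(u/v)/q(u)$ is at most $1$ and tends to $v^2$ as $u\to\infty$, by \eqref{eq:tail}. Proposition \ref{prop:log} completes the proof.
\end{proof}

\subsection{Exit angle and position}

\begin{corol}[{\cite[Thms.~4.13, 4.14, Cor.~4.15]{BT1}}]\label{cor:exit}
For $t,v\in[0,1]$, as $s\to\infty$,
\begin{align*}
\P\big(L_s(\cot|\Lambda_s|)\le t,\ \Lambda_s>0,\ Y_s\le v\big)&\to tv^2/2,\\
\P\big(L_s(\cot|\Lambda_s|)\le t,\ \Lambda_s<0,\ Y_s\le v\big)&\to t\big(1-(1-v)^2\big)/2 .
\end{align*}
The pair $(\Lambda_s,Y_s)$ converges in distribution to $(0,Y)$, where $Y$ is uniform on $[0,1]$. For $0<\eps<y\le1$, conditionally on $Y_s\in(y-\eps,y]$, the probability of $\{L_s(\cot|\Lambda_s|)\le t,\ \Lambda_s>0\}$ tends to $t(y-\eps/2)$. With $\Lambda_s<0$ instead, it tends to $t(1-y+\eps/2)$.
\end{corol}

\begin{proof}
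Let $\rho_s=U_s/(U_s+O_s)$. By Theorem \ref{thm:main}, $\rho_s$ converges in distribution to a random variable in $(0,1)$. Hence $\log\rho_s$ and $\log(1-\rho_s)$ are tight, and the theorem remains true with $L_s(U_s+O_s)$ or $L_s(O_s)$ in place of $L_s(U_s)$.

The last flight, continued to the opposite wall, has horizontal extent $U_s+O_s$, so $\cot|\Lambda_s|=U_s+O_s$. If $N_s$ is odd, this flight starts on the lower wall, so $\Lambda_s>0$ and $Y_s=\rho_s$. If $N_s$ is even, then $\Lambda_s<0$ and $Y_s=1-\rho_s$. This proves the two limits. At $t=1$ they add up to $v$, and $\P(L_s(\cot|\Lambda_s|)\le1)\to1$, so $Y_s$ is asymptotically uniform. Also $\Lambda_s\to0$, because $U_s\to\infty$ in probability. The conditional limits follow by taking differences in $v$ and dividing by $\eps$.
\end{proof}

\subsection{Discussion of the results}

The square root in $L_s$ comes from the coefficient $2$ in \eqref{eq:ode}. By \eqref{eq:tail} and \eqref{eq:second}, this coefficient is the limit of $\E[X^2;\,0<X\le x]/(x^2q(x)\log x)$. It compares the diffusion caused by short flights with the chance of escaping in a single long one. The argument is also quantitative: \eqref{eq:laplace} holds for every $s$, with an error that does not depend on $s$.

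\section{Three-dimensional model}\label{sec:3d}

The wall is now $\{(x,y,z): x\le0,\ y^2+z^2=1\}$ and the ray starts at $(-s,0,-1)$. We use the reflection law of \cite[Sect.~5]{BT1}. A flight from $(x,0,-1)$ has direction
\begin{equation}\label{eq:dir}
(\sin\Theta\cos\Phi,\ \sin\Theta\sin\Phi,\ \cos\Theta),
\end{equation}
where $\Theta$ has density \eqref{eq:lambert} and $\Phi$ is independent and uniform on $(-\pi/2,\pi/2)$. At other points of the wall the law is obtained by rotation about the axis. Different flights use independent angles.

Intersecting the line \eqref{eq:dir} with the cylinder shows that the axial displacements are i.i.d.\ copies of
\[
X=\frac{2\sin\Theta\cos\Theta\cos\Phi}{1-\sin^2\Theta\cos^2\Phi}.
\]
This variable is symmetric, unbounded and without atoms, so Section \ref{sec:walks} applies. Differentiating $\E(1-c\cos^2\Phi)^{-1}=(1-c)^{-1/2}$ in $c\in[0,1)$ gives $\E[X^2\mid\Theta]=2\sin^2\Theta/\cos\Theta$. Hence
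\[
\sigma^2:=\E X^2=\pi/2 .
\]

\subsection{Brightness singularity}

Let $Y_s$ be the exit point and $\bv_s$ the unit vector along the last flight. Let $B_\delta$ be the disc of radius $\delta$ at the center of the opening, and let $\cB(r)$ be the set of unit vectors $(x,y,z)$ with $x>0$ and $y^2+z^2\le r^2$.

\begin{thm}\label{thm:3d}
For $0<r_1<r_2<\infty$,
\[
\lim_{s\to\infty}\lim_{\delta\to0}\frac{s}{\pi\delta^2}\,
\P\Big(\bv_s\in\cB\big(\tfrac{r_2}{s}\big)\setminus\cB\big(\tfrac{r_1}{s}\big),\ Y_s\in B_\delta\Big)
=\frac{2}{\pi^2}\int_{r_1}^{r_2}\min(r,1)\,dr .
\]
In particular, the limit is $(r_2^2-r_1^2)/\pi^2$ when $r_2\le1$.
\end{thm}

We first find the asymptotics of the Green measure. Results of this kind are classical (see \cite[Ch.~IV]{Spi} for lattice walks). The proof below uses a discrete form of Tanaka's formula.

\begin{lemma}\label{lem:green}
For $0\le\alpha<\beta$,
\[
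\lim_{s\to\infty}s^{-2}G_s([\alpha s,\beta s])=\frac{2}{\sigma^2}\int_\alpha^\beta\min(a,1)\,da .
\]
\end{lemma}

\begin{proof}
Let $\kappa(x)=\E(X-|x|)^+$. This function is positive, even and decreasing in $|x|$, and $\int_\R\kappa=\sigma^2/2$. Fix $a\ge0$ and take $f(x)=\min(x,a)$. By the symmetry of $X$,
\[
\min(x,a)-\E\min(x-X,a)=\kappa(x-a).
\]
For $x\ge0$ we also have $Kf(x)=\E\min(x-X,a)+\kappa(x)$. Thus $(f-Kf)(x)=\kappa(x-a)-\kappa(x)$. With $m_n=\int\kappa\,dG_s^n<\infty$, formula \eqref{eq:tele} reads
\begin{equation}\label{eq:tanaka}
\int\kappa(x-a)\,G_s^n(dx)=m_n+\min(s,a)-\E[\min(\xi_n,a);\,n<N_s].
\end{equation}
In particular, $G_s^n([a,a+1])\le(m_n+s)/\kappa(1)$.

Given $\eps\in(0,1)$, choose an integer $M$ with $\sum_{i\ge M}\kappa(i)\le\eps\kappa(1)$. Lemma \ref{lem:dynkin}(a) gives $G_s([0,M])\le1/q(M)$. Splitting the integral $m_n$ at $M$, we get
\[
m_n\le\kappa(0)/q(M)+\eps(m_n+s).
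\]
Hence $m(s):=\lim_n m_n$ is finite, $m(s)=o(s)$, and for some constant $C$,
\begin{equation}\label{eq:unit}
G_s([a,a+1])\le Cs,\qquad a\in\R,\ s\ge1 .
\end{equation}

Let $n\to\infty$ in \eqref{eq:tanaka}, which gives $\int\kappa(x-a)\,G_s(dx)=m(s)+\min(s,a)$. Integrating this over $a\in I:=[\alpha s,\beta s]$, we find
\[
s^{-2}\int_\R\kappa(z)\,G_s(I+z)\,dz=\int_\alpha^\beta\min(a,1)\,da+o(1).
\]
By \eqref{eq:unit}, $s^{-2}|G_s(I+z)-G_s(I)|$ is bounded uniformly in $z$ and $s\ge1$, and it tends to $0$ for each fixed $z$. By dominated convergence the left side is $\frac{\sigma^2}{2}s^{-2}G_s(I)+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3d}]
The direction \eqref{eq:dir} has density $\cos\theta/(2\pi|\sin\theta|)$ with respect to area on the unit sphere. Consider a flight from $(-u,0,-1)$, $u>0$, towards a point $(0,y,z)$ of the opening, and put $\ell=(u^2+y^2+(1+z)^2)^{1/2}$. The element $dy\,dz$ subtends the solid angle $u\ell^{-3}\,dy\,dz$. So the flight crosses the opening at $(0,y,z)$ with density
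\[
g_u(y,z)=\frac{1+z}{2\pi\sqrt{u^2+y^2}}\cdot\frac{u}{\ell^3},
\qquad g_u(0,0)=\frac{1}{2\pi(1+u^2)^{3/2}} .
\]
Its angle with the axis has sine $h_u(y,z)=\sqrt{y^2+(1+z)^2}/\ell$. Summing over the number of the last flight and using rotational symmetry, we see that the probability in the theorem equals
\[
\int G_s(du)\int_{B_\delta}g_u(y,z)\,\mathbf 1\{r_1/s<h_u(y,z)\le r_2/s\}\,dy\,dz .
\]

For $\delta\le1/2$ the integrand is bounded, and it vanishes for $u>2s/r_1$. The measure $G_s$ is finite on bounded sets and its only atom is at $s$. For large $s$ this atom is not an endpoint of the interval
\[
J_s=\{u>0: r_1/s<(1+u^2)^{-1/2}\le r_2/s\}.
\]
So, by dominated convergence, the inner limit in the theorem exists and equals
\[
\frac{s}{2\pi}\int_{J_s}\frac{G_s(du)}{(1+u^2)^{3/2}} .
\]
Substitute $u=sa$. The endpoints of $J_s/s$ tend to $1/r_2$ and $1/r_1$. By Lemma \ref{lem:green}, the measures $s^{-2}G_s(s\,da)$ converge weakly on bounded intervals to $\frac4\pi\min(a,1)\,da$. The last display therefore tends to
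\[
\frac{2}{\pi^2}\int_{1/r_2}^{1/r_1}\frac{\min(a,1)}{a^3}\,da=\frac{2}{\pi^2}\int_{r_1}^{r_2}\min(r,1)\,dr .\qedhere
\]
\end{proof}

\subsection{Discussion of the results}

Theorem 5.10 of \cite{BT1} gives the limit as $(r_2-r_1)/(2\pi^2)$ for $0<r_1<r_2<1$. The difference from Theorem \ref{thm:3d} has three sources. First, the Green function estimate of that paper is stated for distances $sa$ with $a<1$, but it is applied with $a=1/r>1$. That is behind the light source, where the Green function is constant rather than linear. Second, the Brownian Green function is taken there to be $\min(s,u)$, whereas it is $2\min(s,u)$. Third, the density $g_u(0,0)$ is taken to be asymptotic to $1/(4\pi u^3)$, whereas it is asymptotic to $1/(2\pi u^3)$. Accordingly, Theorem \ref{thm:3d} gives a multiple of $r_2-r_1$ in the range $r_1\ge1$, with a constant four times as large.

The physical conclusion of Burdzy and Tadi\'c stands. The annulus in Theorem \ref{thm:3d} has area asymptotic to $\pi(r_2^2-r_1^2)/s^2$, so the apparent brightness is of order $s$. The observer sees a central spot of angular radius $1/s$ and uniform brightness $s/\pi^3$. At angular distance $r/s$ with $r>1$, the brightness has fallen to $s/(\pi^3r)$.

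\end{document}
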